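\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}
\setlist{topsep=3pt,partopsep=0pt,itemsep=1pt,parsep=0pt}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{Definition}{Definition}[section]

\newcommand{\gauss}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\f}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pg}{\operatorname{PG}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

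\begin{document}

\title{The chromatic index of finite projective spaces\\ in the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\chi'_{k-1}(\pg(2k-1,q))$ be the least number of partial spreads into which the $(k-1)$-subspaces of $\pg(2k-1,q)$ can be partitioned. It is at least $\gauss{2k-1}{k-1}{q}$, with equality exactly when a $(k-1)$-parallelism exists. This paper determines its asymptotic value. It is shown that $\chi'_{k-1}(\pg(2k-1,q))=(1+O(q^{-k/10}))\gauss{2k-1}{k-1}{q}$, where the implied constant is absolute. In particular, the $q$-analogue of Baranyai's theorem holds asymptotically in the middle dimension, both for fixed $q$ and for fixed $k$. The proof expands every subspace into a continued fraction of linearized polynomials.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power. The {\em $t$-subspaces} of the projective space $\pg(n,q)$ are the $(t+1)$-dimensional subspaces of $\f_q^{n+1}$, and two of them are {\em disjoint} if they share only the zero vector. We write $\gauss{a}{b}{q}$ for the number of $b$-dimensional subspaces of $\f_q^a$. A {\em partial $t$-spread} is a family of pairwise disjoint $t$-subspaces, and it is a {\em $t$-spread} if it covers every point. A {\em $t$-parallelism} is a partition of all $t$-subspaces into $t$-spreads. The {\em chromatic index} $\chi'_t(\pg(n,q))$ is the least number of colors that can be assigned to the $t$-subspaces so that each color class is a partial $t$-spread.

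Baranyai \cite{baranyai} proved that the $k$-subsets of a $v$-set can be partitioned into parallel classes whenever $k$ divides $v$. The $q$-analogue of this theorem would provide a $(k-1)$-parallelism of $\pg(v-1,q)$ under the same condition, and it is a long-standing open problem (see \cite{etzion,zz}). We are concerned with the middle dimension $v=2k$. For sets this case is trivial, since a set can be paired with its complement. For subspaces every class of a parallelism defines a translation plane of order $q^k$.

The $(k-1)$-subspaces through a fixed point must receive different colors. Their number is $\gauss{2k-1}{k-1}{q}=\gauss{2k}{k}{q}/(q^k+1)$, and a spread has $q^k+1$ members. This gives the following bound.

\begin{Lemma}\label{lem:lower}
For any positive integer $k$ and any prime power $q$,
$$\chi'_{k-1}(\pg(2k-1,q))\geq\gauss{2k-1}{k-1}{q},$$
with equality if and only if $\pg(2k-1,q)$ has a $(k-1)$-parallelism.
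\end{Lemma}

As far as we know, equality has been established for $k\geq2$ only in the following cases.

\begin{Theorem}\label{thm:known}
The bound in Lemma {\rm\ref{lem:lower}} is attained
\begin{enumerate}
\item[$(1)$] {\rm\cite{beutelspacher,denniston}} for $k=2$ and any prime power $q$, and
\item[$(2)$] {\rm\cite{sarmiento,tz}} for $k=3$ and $q=2$.
\end{enumerate}
\end{Theorem}

Etzion \cite{etzion} studied families of spreads no two of which share a member. Zhang and Zhou \cite{zz} improved his bounds and found such a family containing a proportion at least $1/(q^k+1)$ of the $(k-1)$-subspaces of $\pg(2k-1,q)$. The chromatic index is also the chromatic number of a power of a Grassmann graph. Using lifted rank-metric codes \cite{skk}, D'haeseleer, Pavese, Santonastaso and Taranchuk \cite{dpst} determined the order of magnitude of these chromatic numbers for fixed dimensions and $q\to\infty$. In our case their upper bound exceeds that of Lemma \ref{lem:lower} by a factor depending on $k$. For all parameters, the covering theorem of Lov\'asz \cite{lovasz} and Stein \cite{stein} loses a factor of at most $1+\ln(q^k+1)$. The theorem of Pippenger and Spencer \cite{ps} gives the asymptotic value of $\chi'_t(\pg(n,q))$ when $t$ and $q$ are fixed and $n\to\infty$. It does not apply in the middle dimension, where the size of a subspace grows with the space.

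This paper shows that the lower bound is asymptotically exact whenever $q^k\to\infty$. A spread is called {\em Desarguesian} if it consists of the one-dimensional subspaces for some $\f_{q^k}$-vector space structure on $\f_q^{2k}$ extending the $\f_q$-structure.

\begin{Theorem}\label{thm:main}
There is an absolute constant $C$ such that for any integer $k\geq3$ and any prime power $q$, the set of all $(k-1)$-subspaces of $\pg(2k-1,q)$ is a union of at most $(1+Cq^{-k/10})\gauss{2k-1}{k-1}{q}$ Desarguesian spreads. Consequently,
$$\gauss{2k-1}{k-1}{q}\leq\chi'_{k-1}(\pg(2k-1,q))\leq\left(1+Cq^{-k/10}\right)\gauss{2k-1}{k-1}{q}.$$
\end{Theorem}

We do not settle the existence of exact parallelisms. However, almost all of our color classes are explicit and fall short of a spread by a single member. Call a Desarguesian spread with one member removed a {\em punctured spread}.

\begin{Theorem}\label{thm:punctured}
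There is an absolute constant $C$ such that for any integer $k\geq3$ and any prime power $q$, all but a proportion at most $Cq^{-k/10}$ of the $(k-1)$-subspaces of $\pg(2k-1,q)$ can be partitioned into punctured spreads.
\end{Theorem}

It is well known that the subspaces disjoint from a fixed $(k-1)$-subspace $W$ split into punctured spreads. The subspaces through one point of $W$ then still need $\gauss{2k-1}{k-1}{q}$ new colors, so the missing member has to vary from class to class. In Section \ref{sec:2} we run a Euclidean algorithm on each subspace, which supplies a canonical sequence of candidates for the missing member. In Section \ref{sec:3} we use the last candidate that is disjoint from the subspace, and prove Theorems \ref{thm:main} and \ref{thm:punctured}.

\section{Relations of subspaces of $\pg(2k-1,q)$}\label{sec:2}

From now on $k\geq3$, $Q=q^k$, $F=\f_Q$ and $V=F\times F$. Dimensions are vector space dimensions over $\f_q$ unless stated otherwise, and $\GL(V)$ is the group of $\f_q$-linear bijections of $V$. Let $\G$ be the set of $k$-dimensional subspaces of $V$, and put
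$$W=\{0\}\times F,\qquad W'=F\times\{0\}.$$

A {\em $q$-polynomial} is a formal polynomial $f=\sum_i a_iX^{q^i}$ over $F$. By $\deg f$ we mean the largest $i$ with $a_i\neq0$, and $\deg 0=-\infty$. Thus $\deg(f\circ g)=\deg f+\deg g$. We need the following standard facts (see \cite{ore} and \cite[Section 3.4]{ln}).
\begin{enumerate}
\item[(F1)] Every $\f_q$-linear map $F\to F$ is given by a $q$-polynomial.
\item[(F2)] If $y_1,\ldots,y_s\in F$ are linearly independent over $\f_q$, then the matrix $(y_i^{q^{j-1}})_{1\leq i,j\leq s}$ is nonsingular. The least degree of a nonzero $q$-polynomial vanishing on $y_1,\ldots,y_s$ is $s$.
\item[(F3)] If $g\neq0$, then every $q$-polynomial can be written uniquely as $r-g\circ b$ with $q$-polynomials $b$ and $r$ such that $\deg r<\deg g$.
\end{enumerate}

Pairs of $q$-polynomials vanishing on a subspace appear in the decoder of K\"otter and Kschischang \cite{kk}, and the Euclidean algorithm for $q$-polynomials appears in that of Gabidulin \cite{gabidulin}. We use the same two tools to decompose $\G$.

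\begin{Definition}
A {\em relation} of $U\in\G$ is a pair $(f,g)\neq(0,0)$ of $q$-polynomials such that $f(x)+g(y)=0$ for all $(x,y)\in U$. Its {\em length} is $\max\{2\deg f,\ 2\deg g+1\}$. The least length of a relation of $U$ is denoted by $\lambda(U)$, and $\X_\ell=\{U\in\G:\lambda(U)=\ell\}$.
\end{Definition}

If $h$ is a nonzero $q$-polynomial and $(f,g)$ is a relation of length $\ell$, then the {\em left multiple} $(h\circ f,h\circ g)$ is a relation of length $\ell+2\deg h$.

\begin{Lemma}\label{lem:relation}
Let $U\in\G$.
\begin{enumerate}
\item[$(1)$] The least even length and the least odd length of a relation of $U$ have sum $2k+1$. In particular, $\lambda(U)\leq k$.
\item[$(2)$] Every relation of length at most $2k-\lambda(U)$ is a left multiple of any given shortest relation. In particular, the shortest relation is unique up to a scalar in $F^*$.
\end{enumerate}
\end{Lemma}

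\begin{proof}
Define maps $m_j:U\to F$ by $m_{2i}(x,y)=x^{q^i}$ and $m_{2i+1}(x,y)=y^{q^i}$ for $i\geq0$. Then $U$ has a relation of length $\ell$ if and only if $m_\ell$ lies in the $F$-span of $m_0,\ldots,m_{\ell-1}$. By (F1), the maps $m_j$ span the space of all $\f_q$-linear maps $U\to F$, which has dimension $k$ over $F$. Hence exactly $k$ nonnegative integers are not lengths of relations.

Let $\ell_0$ and $\ell_1$ be the least even and the least odd length. Since the set of lengths is closed under adding $2$, we get $\ell_0/2+(\ell_1-1)/2=k$. This proves (1).

Let $(f,g)$ be a shortest relation. By (1), a relation of length $\ell\leq2k-\lambda(U)$ satisfies $\ell=\lambda(U)+2i$ for some $i\geq0$. Subtracting $(aX^{q^i}\circ f,\ aX^{q^i}\circ g)$ for a suitable $a\in F$ leaves $(0,0)$ or a shorter relation. So (2) follows by induction on $\ell$.
\end{proof}

For a $q$-polynomial $b$, define $\tau_b,\rho_b\in\GL(V)$ by
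$$\tau_b(x,y)=(x,\ y+b(x)),\qquad \rho_b(x,y)=(y,\ x+b(y)).$$
Note that $\tau_a\rho_b=\rho_{a+b}$ and $\rho_bW'=W$. Let $B_0=\{\beta X:\beta\in F\}$, and for $j\geq1$ let $B_j$ be the set of $q$-polynomials of degree $j$. Then $|B_0|=Q$ and $|B_j|=(Q-1)Q^j$ for $j\geq1$. Finally let
$$\T_d=\{U\in\G:\dim(U\cap W)=k-d\},\qquad\text{so that}\qquad|\T_d|=q^{d^2}\gauss{k}{d}{q}^2.$$

\begin{Lemma}\label{lem:euclid}
Let $d\geq0$.
\begin{enumerate}
\item[$(1)$] If $2d+1\leq k$, then $(b,U')\mapsto\rho_bU'$ is a bijection from $B_0\times\X_{2d}$ to $\X_{2d+1}$.
\item[$(2)$] If $2d\leq k$, then $\T_d\subseteq\X_{2d}$, and $(b,U')\mapsto\rho_bU'$ is a bijection from $\bigcup_{j=1}^d(B_j\times\X_{2(d-j)})$ to $\X_{2d}\setminus\T_d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\underline{First we characterize $\T_d$.} The projection of $U\in\T_d$ to the first coordinate has dimension $d$. By (F2), the least length of a relation of $U$ of the form $(f,0)$ is $2d$. If $2d\leq k$, such a relation of length $2d$ is a left multiple of the shortest relation by Lemma \ref{lem:relation}, so the shortest relation has second component $0$ as well. Hence, for $2d\leq k$, $\T_d$ consists exactly of those members of $\X_{2d}$ whose shortest relation has second component $0$.

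\vspace{0.2cm}

\underline{Next we find the shortest relation of $\rho_bU'$.} Let $U'\in\X_{2e}$ have shortest relation $(f,g)$, so that $\deg f=e>\deg g$. Let $b\in B_j$ and $U=\rho_bU'$. Put $\ell=2e+1$ if $j=0$ and $\ell=2(e+j)$ if $j\geq1$, and assume that $\ell\leq k$. The map
\begin{equation}\label{eq:pull}
(f_1,g_1)\mapsto(g_1,\ f_1+g_1\circ b)
\end{equation}
is a bijection from the relations of $U$ to those of $U'$, and it commutes with taking left multiples. The preimage of $(f,g)$ is
\begin{equation}\label{eq:push}
(g-f\circ b,\ f),
\end{equation}
which has length $\ell$.

Take any relation $(f_1,g_1)$ of $U$ of length at most $\ell$. If $j=0$, both components of its image under \eqref{eq:pull} have degree at most $e$. If $j\geq1$, then $\deg f_1\leq e+j$ and $\deg g_1\leq e+j-1$, so both components of its image have degree at most $e+2j-1$. In either case the image has length at most $2\ell-2e-1<2k-\lambda(U')$. By Lemma \ref{lem:relation}(2) it is a left multiple of $(f,g)$, and so $(f_1,g_1)$ is a left multiple of \eqref{eq:push}. Therefore \eqref{eq:push} is a shortest relation of $U$, and $U\in\X_\ell$.

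Since $f\neq0$, the two maps in the statement take values in the stated sets. By (F3), $b$ is determined by any nonzero scalar multiple of \eqref{eq:push}, and hence by $U$. So both maps are injective.

\vspace{0.2cm}

\underline{Finally we prove surjectivity.} Let $U\in\X_\ell$ have shortest relation $(f_1,g_1)$ with $g_1\neq0$, and let $e=\deg g_1$. Write $f_1=g-g_1\circ b$ with $\deg g<e$. If $\ell$ is odd, then $\ell=2e+1$ and $b\in B_0$. If $\ell$ is even, then $\ell=2(e+j)$ and $b\in B_j$ for some $j\geq1$. By \eqref{eq:pull}, the subspace $U'=\rho_b^{-1}U$ has the relation $(g_1,g)$ of length $2e\leq k$. By Lemma \ref{lem:relation}(1), $\lambda(U')=2e'$ for some $e'\leq e$. The preceding part gives $\lambda(U)=\ell-2(e-e')$. Thus $e'=e$, as required.
\end{proof}

\begin{Example}
For $k=3$, Lemma {\rm\ref{lem:euclid}} gives $|\X_0|=1$, $|\X_1|=Q$, $|\X_2|=q(q^2+q+1)^2+Q(Q-1)$ and $|\X_3|=Q|\X_2|$. The sum of these numbers is
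$$(q^3+1)(q^6+q^5+2q^4+2q^3+2q^2+q+1),$$
which is the number of planes of $\pg(5,q)$.
\end{Example}

\section{The chromatic index of $\pg(2k-1,q)$}\label{sec:3}

Let $\Sigma$ be the Desarguesian spread formed by $W$ and the subspaces $\{(x,\beta x):x\in F\}$, $\beta\in F$. The subgroup $\Gamma=\GL(2,F)$ of $\GL(V)$ is transitive on $\Sigma$, and it contains $\tau_b$ and $\rho_b$ for every $b\in B_0$. Throughout this section the constants implied by $O(\cdot)$ are absolute.

\begin{Lemma}\label{lem:orbit}
If $U\in\G$ is disjoint from $W$, then $\{\tau_aU:a\in B_0\}$ is a punctured spread.
\end{Lemma}

\begin{proof}
By (F1), $U=\tau_bW'$ for some $q$-polynomial $b$. The given set is the image of $\Sigma\setminus\{W\}$ under $\tau_b$.
\end{proof}

We now single out the subspaces for which Lemma \ref{lem:orbit} cannot be applied at any stage of the recursion in Lemma \ref{lem:euclid}.

\begin{Definition}\label{def:Z}
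For $0\leq2d\leq k$, define $\N_d\subseteq\Z_d\subseteq\X_{2d}$ recursively by
$$\Z_d=\T_d\cup\bigcup_{j=1}^d\ \bigcup_{b\in B_j}\rho_b\,\N_{d-j},\qquad \N_d=\{U\in\Z_d:U\cap W'\neq0\}.$$
The {\em leave} is
$$\LL=\bigcup_{2d\leq k}\Z_d\ \cup\bigcup_{2d+1\leq k}\ \bigcup_{b\in B_0}\rho_b\,\N_d.$$
\end{Definition}

In particular, $\Z_0=\X_0=\{W\}$ and $\N_0=\emptyset$.

\begin{Lemma}\label{lem:partition}
$\G\setminus\LL$ can be partitioned into punctured spreads.
\end{Lemma}

\begin{proof}
We partition $\X_\ell\setminus\LL$ by induction on $\ell\leq k$. For $\ell=0$ this set is empty. For $\ell\geq1$, Lemma \ref{lem:euclid} represents each of its members uniquely as $\rho_bU'$ with $b\in B_j$ and $U'\in\X_{2e}\setminus\N_e$, where either $j=0$ and $\ell=2e+1$, or $j\geq1$ and $\ell=2(e+j)$. All such pairs $(b,U')$ occur. Fix $j$ and $e$.

By induction $\X_{2e}\setminus\Z_e$ is partitioned into punctured spreads. Hence so is $\rho_b(\X_{2e}\setminus\Z_e)$ for each $b\in B_j$.

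Now let $U'\in\Z_e\setminus\N_e$. Then $\rho_bU'\cap W=\rho_b(U'\cap W')=0$ for every $b$. By Lemma \ref{lem:orbit}, $\{\rho_{a+b}U':a\in B_0\}$ is a punctured spread. Since $B_j$ is a union of additive cosets of $B_0$, these sets partition $\{\rho_bU':b\in B_j\}$.
\end{proof}

To color the leave cheaply we need it to be both symmetric and small.

\begin{Lemma}\label{lem:invariant}
Each $\Z_d$ is invariant under the stabilizer of $W$ in $\Gamma$. Moreover, $|\N_d|\leq|\Z_d|/(q-1)$.
\end{Lemma}

\begin{proof}
The stabilizer is generated by the maps $\tau_a$ with $a\in B_0$ and the maps $\delta_{u,v}(x,y)=(ux,vy)$ with $u,v\in F^*$. It preserves $\T_d$. We have $\tau_a\rho_b=\rho_{a+b}$ and $\delta_{u,v}\rho_b=\rho_{b^*}\delta_{v,u}$, where $b^*(X)=v\,b(u^{-1}X)$. If $b\in B_j$, then $a+b$ and $b^*$ lie in $B_j$. Since every $\delta_{v,u}$ fixes $W'$, the first assertion follows by induction on $d$.

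By this invariance there are exactly $Q|\N_d|$ pairs $(\beta,U)\in F\times\Z_d$ with $\tau_{\beta X}U\in\N_d$. In such a pair, $U$ meets the member $\{(x,-\beta x):x\in F\}$ of $\Sigma$ nontrivially. As $U$ has $(Q-1)/(q-1)$ points, it occurs in fewer than $Q/(q-1)$ pairs.
\end{proof}

For $q=2$ the inequality in Lemma \ref{lem:invariant} gives no information, so we take two steps of the recursion at once.

\begin{Lemma}\label{lem:binary}
There is an absolute constant $k_0$ with the following property. If $q=2$, $k\geq k_0$ and $\lambda(U)$ is even, then at most $\frac34Q^4$ pairs $(b,b')\in B_1\times B_1$ satisfy $\rho_{b'}\rho_bU\cap W'\neq0$.
\end{Lemma}

\begin{proof}
Let $s$ be the dimension of the projection of $U$ to the second coordinate. By (F2), $U$ has a relation of length $2s+1$, and Lemma \ref{lem:relation}(1) gives $2s+1\geq k+1$. Hence $|U\cap W'|\leq Q^{1/2}$.

Choose $\beta,\gamma,\beta',\gamma'\in F$ independently and uniformly, and let $b=\beta X+\gamma X^2$ and $b'=\beta'X+\gamma'X^2$. For $(x,y)\in U$ write $z=x+b(y)$. Then $\rho_{b'}\rho_b(x,y)=(z,\ y+b'(z))$. So it suffices to prove that
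$$K=\{(x,y)\in U:y=b'(z)\}$$
is zero with probability at least $1/4$. The linear map $(x,y)\mapsto z$ is injective on $K$. Let $N_i$ be the number of $i$-dimensional subspaces of $K$, and let $\kappa=|K|$. Then
\begin{equation}\label{eq:sieve}
1-N_1+2N_2-8N_3=\frac{(\kappa-2)(\kappa-4)(8-\kappa)}{21},
\end{equation}
which equals $1$ if $K=0$ and is at most $0$ otherwise. We estimate the three expectations as $k\to\infty$, uniformly in $U$. For a subspace $A$ of $U$ we fix a basis $(x_i,y_i)$ and put $z_i=x_i+b(y_i)$.

Step 1. A nonzero vector of $U$ can lie in $K$ only if $z\neq0$, and then $b'(z)$ is uniform in $F$. So $\E N_1\leq1$.

Step 2. Let $\dim A=2$ and $A\cap W'=0$. Then $y_1,y_2$ are independent over $\f_2$, so $(z_1,z_2)$ is uniform in $F^2$ by (F2). With probability at least $1-3/Q$ the elements $z_1,z_2$ are independent over $\f_2$, and then $(b'(z_1),b'(z_2))$ is uniform in $F^2$. Thus $\Pr(A\subseteq K)\geq(1-3/Q)Q^{-2}$. There are at least $(Q-1)(Q-2)/6-Q^{3/2}$ such subspaces $A$, and so $\E N_2\geq1/6-o(1)$.

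Step 3. Let $\dim A=3$. If $A\subseteq K$, then $z_1,z_2,z_3$ are independent over $\f_2$. Hence, by (F2), for each $b$ there is at most one $b'$ with $A\subseteq K$.

Suppose that $\dim(A\cap W')\geq2$. If $A\subseteq K$, then $b'$ vanishes on a $2$-dimensional subspace, so $b'=0$ and $A\subseteq W'$. These subspaces contribute at most $Q^{3/2}Q^{-2}$ to $\E N_3$.

Suppose that $\dim(A\cap W')\leq1$. Let $\bx,\by,\bz\in F^3$ have entries $x_i,y_i,z_i$, and take powers of vectors entrywise. By (F2), $\by$ and $\by^2$ are independent over $F$. If $A\subseteq K$, then $\by=\beta'\bz+\gamma'\bz^2$, and so
$$\Delta:=\det(\by,\bz,\bz^2)=\det(\by,\ \bx+\gamma\by^2,\ \bx^2+\gamma^2\by^4)+\beta^2\det(\by,\bx,\by^2)$$
vanishes. If $\det(\by,\bx,\by^2)\neq0$, then for each $\gamma$ exactly one $\beta$ gives $\Delta=0$. Otherwise $\bx=\beta_0\by+\gamma_0\by^2$ for some $\beta_0,\gamma_0\in F$. In that case $y_1,y_2,y_3$ are independent over $\f_2$, because the vectors $(x_i,y_i)$ are, and
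$$\Delta=(\gamma+\gamma_0)^3\det(\by,\by^2,\by^4)$$
vanishes only for $\gamma=\gamma_0$. In both cases $\Pr(\Delta=0)=1/Q$, so $\Pr(A\subseteq K)\leq Q^{-3}$. Since $\gauss{k}{3}{2}<Q^3/168$, we obtain $\E N_3\leq1/168+o(1)$.

Taking expectations in \eqref{eq:sieve} gives
$$\Pr(K=0)\geq1-1+\frac13-\frac1{21}-o(1)=\frac27-o(1),$$
which exceeds $1/4$ for large $k$.
\end{proof}

For $\A\subseteq\X_{2d}$ write $\mu(\A)=|\A|/Q^{2d}$. Let $D=\lfloor(k-1)/2\rfloor$.

\begin{Lemma}\label{lem:size}
For $0\leq 2d\leq k$ we have $\mu(\T_d)\leq16q^{-d^2}$ and $\mu(\X_{2d})\leq11$. Moreover, $\mu(\Z_D)=O(Q^{-0.103})$.
\end{Lemma}

\begin{proof}
The first bound follows from $\gauss{k}{d}{q}\leq q^{d(k-d)}\prod_{i\geq1}(1-2^{-i})^{-1}<4q^{d(k-d)}$. For $j\geq1$ let $p_j=|B_j|/Q^{2j}=(Q-1)Q^{-j}$. Then $\sum_{j\geq1}p_j=1$ and $\sum_{j\geq2}p_j=1/Q$. By Lemma \ref{lem:euclid}(2),
$$\mu(\X_{2d})=\mu(\T_d)+\sum_{j=1}^dp_j\,\mu(\X_{2(d-j)}).$$
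By induction, $\mu(\X_{2d})\leq\sum_{i=0}^d\mu(\T_i)\leq1+16\sum_{i\geq1}2^{-i^2}<11$.

Put $\varepsilon_d=16q^{-d^2}+11/Q$. By Definition \ref{def:Z}, for $d\geq1$ all but at most $\varepsilon_dQ^{2d}$ members of $\Z_d$ lie in $\bigcup_{b\in B_1}\rho_b\,\N_{d-1}$. In particular,
\begin{equation}\label{eq:rec}
\mu(\Z_d)\leq\mu(\N_{d-1})+\varepsilon_d.
\end{equation}

Let $q\geq3$. Since $\N_0=\emptyset$, \eqref{eq:rec} and Lemma \ref{lem:invariant} give
$$\mu(\Z_D)\leq\sum_{i=1}^D\varepsilon_i(q-1)^{i-D}=O\left((q-1)^{-D}+Q^{-1}\right).$$
This is $O(Q^{-1/8})$, because $q-1\geq q^{1/2}$ and $D\geq k/4$.

Let $q=2$. By enlarging the implied constant we may assume that $k\geq k_0$. For $d\geq2$, all but at most $(\varepsilon_d+\varepsilon_{d-1})Q^{2d}$ members of $\Z_d$ have the form $\rho_{b'}\rho_bU$ with $b,b'\in B_1$ and $U\in\N_{d-2}$. By Lemma \ref{lem:binary},
$$\mu(\N_d)\leq\tfrac34\,\mu(\N_{d-2})+\varepsilon_d+\varepsilon_{d-1}.$$
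The series $\sum_i2^{-i^2}(4/3)^{i/2}$ converges, so $\mu(\N_d)=O((3/4)^{d/2}+Q^{-1})$. Now \eqref{eq:rec} gives $\mu(\Z_D)=O((3/4)^{k/4})$. This suffices, as $\frac14\log_2\frac43>0.103$.
\end{proof}

The theorem of Lov\'asz \cite{lovasz} and Stein \cite{stein} implies that the vertices of an $s$-uniform hypergraph on $N$ vertices that is regular of positive degree can be covered by at most $(1+\ln s)N/s$ edges. We use it in the following form.

\begin{Lemma}\label{lem:cover}
\begin{enumerate}
\item[$(1)$] Let $\mathcal O\subseteq\G$ be an orbit of a subgroup $H$ of $\GL(V)$. If $\mathcal O$ contains $s\geq1$ members of one Desarguesian spread, then $\mathcal O$ can be covered by at most $(1+\ln s)|\mathcal O|/s$ Desarguesian spreads.
\item[$(2)$] Every $\Gamma$-invariant set $\A\subseteq\G$ can be covered by at most $(1+\ln Q)|\A|/Q$ Desarguesian spreads.
\end{enumerate}
\end{Lemma}

\begin{proof}
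The images under $H$ of the given $s$-set form a regular $s$-uniform hypergraph on $\mathcal O$, and each of them lies in a Desarguesian spread. This proves (1).

Any $U\in\G$ has fewer than $Q+1$ points, so it is disjoint from some member of $\Sigma$. Hence every $\Gamma$-orbit contains a subspace disjoint from $W$. By Lemma \ref{lem:orbit} it contains a punctured spread. Applying (1) with $s=Q$ to each orbit in $\A$ proves (2).
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{thm:main} and \ref{thm:punctured}}]
\underline{First we enclose the leave in symmetric sets.} For $0\leq e\leq D$, let $\A_e$ be the union of the images of $\Z_e$ under $\Gamma$. The stabilizer of $W$ has index $Q+1$ in $\Gamma$, so Lemma \ref{lem:invariant} gives
$$|\A_e|\leq(Q+1)|\Z_e|\leq2Q^{2e+1}\mu(\Z_e).$$
The set $\A_e$ contains $\Z_e$, and it contains $\rho_b\,\N_e$ for every $b\in B_0$.

If $k$ is odd, it follows that $\LL\subseteq\bigcup_{e\leq D}\A_e$. In this case put $c_e=1$ and $\T=\emptyset$.

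If $k$ is even, the only further part of $\LL$ is $\Z_{k/2}$. Let $j=k/2-e$. Each $b\in B_j$ can be written as $a+\beta X$, where the coefficient of $X$ in $a$ is zero, and then $\rho_b\,\N_e\subseteq\tau_a\A_e$. There are fewer than $Q^j$ choices of $a$. In this case put $c_e=Q^{k/2-e}$ and $\T=\T_{k/2}$.

In both cases $\LL\setminus\T$ lies in a union of images of the sets $\A_e$ under $\GL(V)$, with at most $c_e$ images of $\A_e$ for each $e$. Also $c_eQ^{2e+1}\leq Q^{k-(D-e)}$. By Lemma \ref{lem:size}, the sum $M$ of the sizes of these images satisfies
$$M\leq2Q^k\sum_{e=0}^DQ^{-(D-e)}\mu(\Z_e)\leq2Q^k\left(\mu(\Z_D)+\frac{22}Q\right)=O(Q^{k-0.103}).$$
For even $k$ we have $k\geq4$, so $|\T|\leq16Q^kq^{-k^2/4}\leq16Q^{k-1}$. Since $|\G|\geq Q^k$, we get $|\LL|=O(Q^{-0.103})|\G|$. Together with Lemma \ref{lem:partition} this proves Theorem \ref{thm:punctured}.

\vspace{0.2cm}

\underline{Next we cover $\G$ by Desarguesian spreads.}

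Step 1. By Lemma \ref{lem:partition}, $\G\setminus\LL$ is covered by at most $|\G|/Q=(1+1/Q)\gauss{2k-1}{k-1}{q}$ spreads.

Step 2. By Lemma \ref{lem:cover}(2), $\LL\setminus\T$ is covered by at most $(1+\ln Q)M/Q=O(Q^{k-1.1})$ spreads.

Step 3. Let $k$ be even, and let $R$ be the subfield of $F$ of order $Q^{1/2}$. The ring of $2\times2$ matrices over $R$ contains a quadratic field extension of $R$. This field has order $Q$, and its action on $V=F^2$ defines a Desarguesian spread. The $Q^{1/2}+1$ subspaces $Ru\times Ru$ with $u\in F^*$ are invariant under it, so they are members of that spread. They all lie in $\T$, which is an orbit of the stabilizer of $W$ in $\GL(V)$. By Lemma \ref{lem:cover}(1), $\T$ is covered by at most $16(1+\ln Q)Q^{k-3/2}=O(Q^{k-1.1})$ spreads.

\vspace{0.2cm}

\underline{Finally we count the colors.} Since $\gauss{2k-1}{k-1}{q}\geq Q^{k-1}$, the three steps use at most
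$$\left(1+O(Q^{-1/10})\right)\gauss{2k-1}{k-1}{q}$$
spreads. List them, and color each subspace by the first spread that contains it. Every color class is a partial spread. With Lemma \ref{lem:lower}, this proves Theorem \ref{thm:main}.
\end{proof}

\section{Concluding remarks}

The partition in Lemma \ref{lem:partition} can be computed one class at a time. Given $U\in\G$, find its shortest relation by linear algebra and apply (F3) repeatedly. This writes $U=\rho_{b_1}\cdots\rho_{b_s}T$ with $T\in\T_d$ for some $d\leq k/2$. Take the largest $i$ for which $\rho_{b_i}\cdots\rho_{b_s}T$ is disjoint from $W$. If there is none, then $U\in\LL$. Otherwise the class of $U$ is obtained by letting the coefficient of $X$ in $b_i$ run through $F$.

The exponent $1/10$ comes from the case $q=2$. For $q\geq3$, the same estimates give the relative error $O\big(k(\ln q)(q-1)^{-\lfloor(k-1)/2\rfloor}\big)$ in Theorem \ref{thm:main}. Since our classes have at most $q^k$ members, the natural limit of the method is a relative error of order $q^{-k}$. It would be interesting to reach it.

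The member missing from the class of $U$ is $\rho_{b_1}\cdots\rho_{b_{i-1}}W$. Many classes miss the same member, so our partition cannot be completed to a parallelism. Whether $\pg(2k-1,q)$ has a $(k-1)$-parallelism for infinitely many pairs $(k,q)$ with $k\geq3$ remains open.

\begin{thebibliography}{99}

\bibitem{baranyai} Zs. Baranyai, On the factorization of the complete uniform hypergraph, in: Infinite and Finite Sets, Vol. I, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 91--108.

\bibitem{beutelspacher} A. Beutelspacher, On parallelisms in finite projective spaces, Geom. Dedicata 3 (1974), 35--40.

\bibitem{denniston} R. H. F. Denniston, Some packings of projective spaces, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) 52 (1972), 36--40.

\bibitem{dpst} J. D'haeseleer, F. Pavese, P. Santonastaso and V. Taranchuk, Chromatic number of Grassmann graphs and MRD codes, preprint, 2026.

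\bibitem{etzion} T. Etzion, Partial $k$-parallelisms in finite projective spaces, J. Combin. Des. 23 (2015), 101--114.

\bibitem{gabidulin} E. M. Gabidulin, Theory of codes with maximum rank distance, Probl. Inf. Transm. 21 (1985), 1--12.

\bibitem{kk} R. K\"otter and F. R. Kschischang, Coding for errors and erasures in random network coding, IEEE Trans. Inform. Theory 54 (2008), 3579--3591.

\bibitem{ln} R. Lidl and H. Niederreiter, Finite Fields, 2nd ed., Cambridge University Press, 1997.

\bibitem{lovasz} L. Lov\'asz, On the ratio of optimal integral and fractional covers, Discrete Math. 13 (1975), 383--390.

\bibitem{ore} O. Ore, On a special class of polynomials, Trans. Amer. Math. Soc. 35 (1933), 559--584.

\bibitem{ps} N. Pippenger and J. Spencer, Asymptotic behavior of the chromatic index for hypergraphs, J. Combin. Theory Ser. A 51 (1989), 24--42.

\bibitem{sarmiento} J. F. Sarmiento, On point-cyclic resolutions of the $2$-$(63,7,15)$ design associated with $\pg(5,2)$, Graphs Combin. 18 (2002), 621--632.

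\bibitem{skk} D. Silva, F. R. Kschischang and R. K\"otter, A rank-metric approach to error control in random network coding, IEEE Trans. Inform. Theory 54 (2008), 3951--3967.

\bibitem{stein} S. K. Stein, Two combinatorial covering theorems, J. Combin. Theory Ser. A 16 (1974), 391--397.

\bibitem{tz} S. Topalova and S. Zhelezova, $2$-spreads and transitive and orthogonal $2$-parallelisms of $\pg(5,2)$, Graphs Combin. 26 (2010), 727--735.

\bibitem{zz} T. Zhang and Y. Zhou, New lower bounds for partial $k$-parallelisms, J. Combin. Des. 28 (2020), 75--84.

\end{thebibliography}

\end{document}
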